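\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\Fadd}{F^{\rm add}}
\newcommand{\Fexp}{F^{\rm exp}}
\newcommand{\demph}[1]{{\sl #1}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
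\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Jac}{Jac}

\title{The existence of a finite Khovanskii basis is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that no algorithm decides whether a finite-dimensional space of polynomials has a finite Khovanskii basis
  with respect to some valuation. All valuations of full rank are allowed, and not only those given by term orders.
  It is likewise undecidable whether a projective variety has an embedding with a toric weight degeneration.
  We convert a Diophantine equation into an explicit space of functions which has a finite Khovanskii basis exactly
  when the equation is solvable. Valuations are excluded by applying global and local forms of Abel's theorem to arcs
  that come from Anderson's degeneration. The problem remains undecidable for projectively normal varieties, and
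  within a single one-parameter family.
\end{abstract}
\maketitle

Let $V$ be a finite-dimensional space of rational functions on a complex variety of dimension $d$.
For any valuation of full rank, the volume of the Newton-Okounkov body of $V$ counts the solutions of
\begin{equation}\label{Eq:system}
   f_1=f_2=\dotsb=f_d=0
\end{equation}
for general $f_1,\dotsc,f_d\in V$~\cite{KaKh,LaMu}.
Finding these solutions asks more of the valuation.
If it gives $V$ a finite Khovanskii basis, then the projective variety $X$ defined by $V$ degenerates to a toric
variety~\cite{Anderson}, and Burr, Sottile, and Walker~\cite{BSW} turn this degeneration into a homotopy that solves
System~\eqref{Eq:system}.
Their algorithms take the basis as input, and they point out that its existence is generally not known and depends on
the valuation. We study the problem of deciding, given $V$, whether a suitable valuation exists.

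Kaveh and Manon~\cite{KM} show that one exists exactly when the tropical variety of some presentation of the coordinate
ring of $X$ has a prime cone of maximal dimension. They ask for an embedding with such a cone, and for an algorithm
that constructs the valuation~\cite[Problems 1 and 2]{KM}. A procedure that searches for such an embedding is proposed
in~\cite{BLMM}.
Kaveh, Manon, and Murata~\cite{KMM} show that a finite Khovanskii basis always exists if the rank of the valuation may
drop by one, and that for a smooth curve the full rank problem is a torsion condition in the Jacobian.
Ilten and Wrobel~\cite{IW} show that no valuation works for a very general rational plane curve of degree at least four.
On the positive side, Ilten and Mokhtar~\cite{IM} give a decision procedure for rational curves of arithmetic genus two
over a number field.

We show that there is no decision procedure in general.
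From a polynomial $P$ with integer coefficients, we construct a space $V_P$ that has a finite Khovanskii basis for some
valuation if and only if $P$ has a zero in positive integers (Theorem~\ref{T:main}).
The negative solution of Hilbert's tenth problem~\cite{Mat} then applies.
The same condition governs all projective embeddings of the variety of $V_P$, so the existence of a toric degeneration
is undecidable even if the polarization may be changed (Theorem~\ref{T:embeddings}).
Here and throughout, toric degenerations are $\CC^\times$-equivariant, as in~\cite{KMM}.

The main difficulty is to exclude every valuation when $P$ has no zero.
In Section~\ref{S:arcs}, we observe that the paths of a Khovanskii homotopy, seen on $X$, all approach the center of the
valuation. Together with Abel's theorem, this allows us to prescribe the center.
In Section~\ref{S:curves}, we prove a local form of Abel's theorem at a singular point, and use it to force a
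parameter to be a rational number, or two parameters to satisfy $\gamma=2^\kappa$.
In Section~\ref{S:reduction}, we assemble these pieces into $V_P$. Each of these sections closes with an example.
Section~\ref{S:varieties} treats other embeddings and normal varieties, and Section~\ref{S:practical} draws consequences
for computation, including that no computable function bounds the degree of a finite Khovanskii basis.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Khovanskii bases and toric arcs}\label{S:arcs}

We fix terminology and give a sufficient condition for a finite Khovanskii basis.
We then show that a finite basis produces many arcs on $X$ that approximate the valuation, and derive a first necessary
condition from them.

\subsection{Valuations and finite generation}

Let $K$ be a finitely generated field of transcendence degree $d$ over $\CC$, and let $V\subset K$ be a
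finite-dimensional subspace whose ratios generate $K$.
Set $R(V):=\bigoplus_{k\geq0}V^ks^k\subset K[s]$ and $X:=\Proj R(V)\subset\PP(V^*)$.
A \demph{valuation} $\nu$ on $K$ is always trivial on $\CC$ and has value group isomorphic to $\ZZ^d$, with an arbitrary
total order $\succ$.
Its residue field is $\CC$, so each $f\in K$ has a \demph{residue} $f(\nu)\in\PP^1$.
This is $\infty$ if $\nu(f)\prec0$, and otherwise it is the constant $c$ with $\nu(f-c)\succ0$.
If $b\in V$ has least value, the \demph{center} of $\nu$ is the point of $X$ in the chart $b\neq0$ with coordinates
$(f/b)(\nu)$ for $f\in V$.

The \demph{value monoid} of a graded subalgebra $R\subset K[s]$ consists of the pairs $(\nu(f),k)$ with
$0\neq fs^k\in R$. For $R=R(V)$, we write it as $S(V,\nu)$.
A \demph{Khovanskii basis} is a set of homogeneous elements whose values generate $S(V,\nu)$.
We call $V$ \demph{Khovanskii-finite} if $S(V,\nu)$ is finitely generated for some $\nu$.
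As in~\cite{KM}, we do not require that the values of $V$ itself generate $\ZZ^d$.
Multiplying $V$ by a nonzero function does not affect Khovanskii-finiteness.
By~\cite{Anderson} and~\cite{KMM}, $V$ is Khovanskii-finite if and only if $(X,\calO_X(1))$ has a
\demph{toric degeneration}, that is, a $\CC^\times$-equivariant flat degeneration over $\CC$ to a polarized toric
variety, which need not be normal.

We use the following fact (see~\cite[Section 2.1]{IW}).
\begin{equation}\label{Eq:sandwich}
 \parbox{.85\textwidth}{If $S_0\subset S\subset\ZZ^{d+1}$ are monoids, $S_0$ is finitely generated, and each element of
 $S$ has a positive multiple in $S_0$, then $S$ is finitely generated.}
\end{equation}
Indeed, $\CC[S]$ is a submodule of the finite $\CC[S_0]$-module spanned by the lattice points in the cone of $S_0$.
In particular, $S(V,\nu)$ is finitely generated if and only if $S(V^k,\nu)$ is. In that case, $S(V^k,\nu)$ is generated
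in degree one for a suitable $k$.

Our sufficient condition is a variant of the complete intersection flags of~\cite{AKL}.

\begin{lemma}\label{L:criterion}
  Let $R\subset K[s]$ be a graded algebra with fraction field $K(s)$ that is finite over a polynomial ring
  $R_0=\CC[s,\theta_1s^{k_1},\dotsc,\theta_ds^{k_d}]$.
  Let $\nu_0$ be the valuation on $K_0:=\CC(\theta_1,\dotsc,\theta_d)$ that sends a polynomial to its lexicographically
  least exponent. If $\nu_0$ has only one extension $\nu$ to $K$, then the value monoid of $R$ for $\nu$ is finitely
  generated.
\end{lemma}

\begin{proof}
  The value group of $\nu$ contains that of $\nu_0$ with finite index, so it is isomorphic to $\ZZ^d$.
  Uniqueness of the extension gives $\nu(\Nm_{K/K_0}f)=[K:K_0]\,\nu(f)$.
  If $fs^k\in R$, then its norm lies in $R_0$, as $R_0$ is integrally closed.
  The value monoid of $R_0$ has $d{+}1$ generators, so~\eqref{Eq:sandwich} applies.
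\end{proof}

\subsection{Toric arcs}\label{SS:arcs}

In this subsection, we suppose that $S(V,\nu)$ is generated in degree one.
Let $b_0,\dotsc,b_n$ be a basis of $V$ with increasing values, and divide $V$ by $b_0$ so that $b_0=1$.
The center of $\nu$ is then $p=[1,0,\dotsc,0]\in\PP^n$.
The special fiber $X_0=\Proj\gr R(V)\subset\PP^n$ of Anderson's degeneration is irreducible of dimension $d$, and it meets
the dense torus $\TT$ of $\PP^n$.
Its ideal has finitely many generators $x^m-cx^{m'}$, where $\nu(b^m-cb^{m'})\succ\nu(b^m)=\nu(b^{m'})$.

By subduction, each element of $V^k$ has an \demph{expansion} as a linear combination of monomials $b^m$ of degree $k$
with distinct values.
Fix a finite set $\Phi\subset K^\times$, and write each $f\in\Phi$ as a quotient of two expansions of equal degree.
Also expand $b^m-cb^{m'}$ for each generator of the ideal of $X_0$.
A total order on $\ZZ^d$ agrees with a linear form on any finite set. We may therefore choose a homomorphism
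$w\colon\ZZ^d\to\ZZ$ that preserves the order among the values of the $b_i$, of the elements of $\Phi$, and of all
monomials just mentioned. Put $w_i:=w(\nu(b_i))$, so that $w_0=0$ and $w_i>0$ for $i>0$.

Let $\Omega$ be the field of Puiseux series in $\tau$. An \demph{arc} is a point $x\in X(\Omega)$.
For a rational number $e>0$, its \demph{rescaled limit} is
\[
   \lim_{\tau\to0}\,[\tau^{-ew_0}x_0,\dotsc,\tau^{-ew_n}x_n]\in\PP^n.
\]
We call $x$ \demph{toric} if one of its rescaled limits lies in $\TT$.

\begin{lemma}\label{L:limit}
  Every rescaled limit lies on $X_0$. If $x$ is toric, then each $f\in\Phi$ is defined and nonzero at $x$, and
  $\ord_\tau f(x)$ has the same sign as $\nu(f)$.
\end{lemma}

\begin{proof}
  Scale $x$ so that $x_i=\tau^{ew_i}\xi_i$ with $\min_i\ord\xi_i=0$. Then $x^m=\tau^{e\,w(\nu(b^m))}\xi^m$.
  Evaluate the expansion of $b^m-cb^{m'}$ at $x$, divide by $\tau^{e\,w(\nu(b^m))}$, and set $\tau=0$. This shows that
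  $\xi(0)$ satisfies the corresponding binomial.
  If all $\xi_i(0)$ are nonzero, then in the numerator and denominator of $f$, the monomial of least value is the only
  one of least order. Hence $\ord f(x)=e\,w(\nu(f))$.
\end{proof}

There are two sources of toric arcs. The first consists of the paths of the Khovanskii homotopy of~\cite{BSW}, moved back
to $X$ by the $\CC^\times$-action. The second is its local analog.

\begin{lemma}\label{L:sources}\
  \begin{enumerate}[{\rm(\roman*)}]
  \item For each dense open set $O\subset V^d$, there is an $L\in O(\Omega)$ such that all points of the linear section
        $X\cap L$ are toric arcs.
  \item Let $d\geq2$, and let $\Sigma$ be a subvariety of a neighborhood of $p$ in $X$ with $\dim\Sigma\leq d-2$.
        There are an irreducible analytic surface germ $(T,p)\subset X$ with $T\cap\Sigma\subset\{p\}$ and a nonzero
        holomorphic function $f$ on $T$ with $f(p)=0$, such that every nonconstant arc through $p$ in $\calV(f)\subset T$
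        is toric.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The boundary $X_0\smallsetminus\TT$ has dimension at most $d-1$. For (i), choose a general matrix $(c_{ij})$, so that
  the forms $\sum_jc_{ij}x_j$ give a point of $O$ and have no common zero on this boundary.
  Let $L$ consist of the forms $\sum_jc_{ij}\tau^{-w_j}x_j$. Setting $\tau=1$ shows that $L\in O(\Omega)$.
  For $e=1$, the rescaled limit of a point of $X\cap L$ lies on $X_0$ and is a zero of the forms $\sum_jc_{ij}x_j$, so
  it lies in $\TT$.

  For (ii), we work in the chart $x_0=1$, where $p$ is the origin.
  Let $M$ be a common multiple of $w_1,\dotsc,w_n$, and let $f_1,\dotsc,f_{d-1}$ be general linear combinations of the
  $x_j^{M/w_j}$ for $j>0$. The only base point of this linear system is $p$.
  Thus $f_1,\dotsc,f_{d-1}$ have finitely many common zeros on $X_0\smallsetminus\TT$ in this chart. These zeros are stable
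  under the scalings $x_j\mapsto\lambda^{w_j}x_j$, so $p$ is the only one.
  Given a nonconstant arc $x$ through $p$ in $\calV(f_1,\dotsc,f_{d-1})\subset X$, take $e=\min_{j>0}\ord(x_j)/w_j$.
  The rescaled limit lies in the chart, differs from $p$, and is a zero of each $f_i$. Hence $x$ is toric.

  In particular, no such arc lies in the hyperplane $x_1=0$, so $\calV(f_1,\dotsc,f_{d-1})$ has dimension at most one at
  $p$. Let $T$ be an analytic component of $\calV(f_1,\dotsc,f_{d-2})$ at $p$, and let $f:=f_{d-1}$.
  Then $T$ is a surface on which $f\neq0$. Finally, $\calV(f_1,\dotsc,f_{d-2})$ meets $\Sigma$ in a finite set.
\end{proof}

\subsection{Prescribing the center}

Abel's theorem says that certain products over a linear section do not depend on the section.
Evaluating such a product on toric arcs constrains the valuation. For curves, this is the torsion obstruction
of~\cite{KMM,IW}.

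\begin{lemma}\label{L:norm}
  Let $W\subset V$ be a subspace without base points on $X$, and let $\pi\colon X\to X_W:=\Proj R(W)$ be the resulting
  finite map. Suppose that $a,b\in V$ have the same zero set $D\subsetneq X$, that $\pi$ is injective on $D$, and that
  the norm of $a/b$ to $\CC(X_W)$ is $1$.
  If $S(V,\nu)$ is finitely generated, then $(a/b)(\nu)$ is a root of unity.
\end{lemma}

\begin{proof}
  Replacing $V,W,a,b$ by $V^k,W^k,ab^{k-1},b^k$, we may assume that $S(V,\nu)$ is generated in degree one.
  Let $\Ch_X$ be the Chow form of $X$, viewed as a polynomial on $V^{d+1}$~\cite[Chapter 3]{GKZ}.
  Let $O\subset V^d$ be the dense open set of those $L$ for which $X\cap L$ is transverse and misses $D$. On $O$,
  \[
     Q(L):=\frac{\Ch_X(L,a)}{\Ch_X(L,b)}=\prod_{x\in X\cap L}\frac{a}{b}(x).
  \]
  The numerator and denominator both vanish exactly when $L$ meets $D$.
  Thus $Q=c\prod_i\Ch_{D_i}^{m_i}$ for a constant $c$ and integers $m_i$, where the $D_i$ are the components of $D$.
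  For general $L\in W^d$, the section $X\cap L$ is a union of general fibers of $\pi$, so $Q(L)=1$.
  The varieties $\pi(D_i)$ are distinct, so the restrictions of the $\Ch_{D_i}$ to $W^d$ vanish on distinct irreducible
  hypersurfaces. Hence every $m_i$ is zero and $Q=1$.

  Let $\Phi$ contain $a/b$, and also $a/b-(a/b)(\nu)$ if this is defined and nonzero. Take $L$ from
  Lemma~\ref{L:sources}(i). The orders of the factors of $Q(L)=1$ all have the sign of $\nu(a/b)$, so $\nu(a/b)=0$.
  Each factor then tends to $(a/b)(\nu)$, and so $(a/b)(\nu)^{\deg X}=1$.
\end{proof}

\begin{example}\label{Ex:quartic}
  Let $u=x^4/(1-x^2)$, $V=\langle1,u,x\rangle$, and $W=\langle1,u\rangle$. Then $X$ is the plane quartic
  $x_2^4=x_1x_0(x_0^2-x_2^2)$, on which $x_0$ and $x_0\pm x_2$ vanish only at $[0,1,0]$.
  The minimal polynomial $x^4-u(1-x^2)$ shows that $1+x$ and $1-x$ have norm $1$.
  If $S(V,\nu)$ is finitely generated, then $|1+x(\nu)|=|1-x(\nu)|=1$ by Lemma~\ref{L:norm}, and so $x(\nu)=0$.
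  Conversely, the order of vanishing at $x=0$ is the only extension of the order of vanishing at $u=0$.
  By Lemma~\ref{L:criterion}, exactly one valuation gives $V$ a finite Khovanskii basis.\hfill$\diamond$
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nodal curves and a local form of Abel's theorem}\label{S:curves}

Lemma~\ref{L:norm} detects roots of unity, while we need to detect integers.
These will come from the two orders of vanishing of a section at a node.
We introduce curves on which the ratio of these orders is tied to the coefficients of the equation.
We then show that the same constraint holds at a singular point obtained by contracting such a curve, even when the
curve moves in a family.

\subsection{Two families of curves}

Let $Z=\PP^1\times\PP^1$, with affine coordinates $(u,v)$ and origin $o$.
Let $U_m$ be the space of polynomials of degree at most $m$ in $u$ and at most $2$ in $v$.
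It embeds $Z$ in $\PP(U_m^*)$, and we write $\calO(1)$ for the hyperplane bundle.
We regard sections of $\calO(k)$ as rational functions. For parameters $\alpha,\epsilon,\delta$, set
\begin{equation}\label{Eq:F}
  F:=u^2\bigl(v+\delta v(1-u)-1-\epsilon(1-u)\bigr)^2-\alpha^2(1-u)(v-u)^2,
\end{equation}
and let $A(t):=1+\alpha t+\epsilon t^2$ and $B(t):=(1-t^2)(1+\delta t^2)+\alpha t$.
The parameters are \demph{admissible} if $\alpha\neq0$ and one of the following holds.
\begin{enumerate}[(a)]
\item We have $\epsilon=\delta=0$. In this case, we set $m=3$.
\item We have $\delta\neq0$ and $1+\epsilon=\delta(1-\omega^2)$, where $\omega^2\neq0,1$ and $A(\omega)A(-\omega)\neq0$.
      In this case, we set $m=4$.
\end{enumerate}
In both cases $F\in U_m$, and we let $Y\subset Z$ be the corresponding hyperplane section.

\begin{lemma}\label{L:curve}
  For admissible parameters, $Y$ is reduced and irreducible, with normalization
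  \[
      t\longmapsto(u,v)=\bigl(1-t^2,\ (1-t^2)A(t)/B(t)\bigr).
  \]
  Its singular points all lie in $\CC^2$. They are a node at $o$, where $t=\pm1$, a cusp at $t=0$, and, in case {\rm(b)},
  a node at $t=\pm\omega$. Neither of the lines $u=0$ and $v=u$ is tangent to a branch at $o$.
  Near each singular point, $F$ is a unit times $\eta_2^2-\eta_1^e$ with $e\in\{2,3\}$, where the unit and the local
  coordinates $\eta_1,\eta_2$ vary holomorphically with the parameters in either case.
\end{lemma}

\begin{proof}
  The difference $B-A$ is $-t^2$ in case (a) and $\delta t^2(\omega^2-t^2)$ in case (b).
  The polynomial $B$ does not vanish at $0$, $\pm1$, or $\pm\omega$. It follows that $B$ is coprime to $(1-t^2)A$, and
  that $v$ has degree $m$ as a function of $t$. With $u=1-t^2$, we have
  \[
     F=\bigl(vB(t)-uA(t)\bigr)\bigl(vB(-t)-uA(-t)\bigr).
  \]
  As a quadratic in $v$, this has leading coefficient $B(t)B(-t)$ and discriminant $4\alpha^2t^2u^2(B-A)^2$.
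  The discriminant is nonzero, so the map is birational onto a curve of bidegree $(m,2)$, which must be $Y$.
  As a polynomial in $u$, the discriminant has a double root at $0$, a triple root at $1$, and in case (b) a double
  root at $1-\omega^2$. The leading coefficient is nonzero at these roots, so completing the square gives the stated
  local forms. These $m-1$ singular points account for the arithmetic genus $m-1$ of $Y$, so there are no others.
  The tangent cone at $o$ is $(1+\epsilon)^2u^2=\alpha^2(v-u)^2$, and $1+\epsilon\neq0$.
\end{proof}

We say that $Y$ is \demph{concentrated} if, for some $k\geq1$, there is a section of $\calO_Y(k)$ with zero set $\{o\}$.

\begin{lemma}\label{L:sections}
  Let $a,b,k$ be positive integers. There is a section of $\calO_Y(k)$ with zero set $\{o\}$ and with orders $a$ and $b$
  at $t=-1$ and $t=1$ if and only if $a+b=4mk$, $\alpha=2m-b/k$, and, in case {\rm(b)},
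  \begin{equation}\label{Eq:node}
     \Bigl(\frac{1+\omega}{1-\omega}\Bigr)^{a-b}=\Bigl(\frac{A(\omega)}{A(-\omega)}\Bigr)^{2k}.
  \end{equation}
\end{lemma}

\begin{proof}
  On the normalization, the sections of $\calO(k)$ are the functions $q(t)/B(t)^{2k}$ with $\deg q\leq4mk$.
  The only candidate, up to a scalar, is therefore $\varphi=(1+t)^a(1-t)^b/B^{2k}$ with $a+b=4mk$.
  It descends to $Y$ at $o$, as it vanishes on both branches.
  It descends at the cusp if and only if $\varphi'(0)=0$, which says that $a-b=2k\alpha$.
  It descends at the second node if and only if $\varphi(\omega)=\varphi(-\omega)$. This is~\eqref{Eq:node}, since
  $B(\pm\omega)=A(\pm\omega)$.
\end{proof}

We single out two families. The \demph{additive curve} with parameter $h\in\PP^1\smallsetminus\{0,\frac16\}$ is given by
case (a) with $\alpha=6-1/h$. Note that $h=\infty$ is allowed. Multiplying~\eqref{Eq:F} by $h^2$ gives
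\[
   \Fadd(h;u,v):=h^2u^2(v-1)^2-(6h-1)^2(1-u)(v-u)^2.
\]
The \demph{exponential curve} with parameters $\kappa,\gamma$ is given by case (b), with
\[
  \alpha=8-\frac1\kappa,\quad \omega=\frac{\gamma-1}{\gamma+1},\quad \beta=\frac{\gamma^8}{2},\quad
  1+\epsilon\omega^2=\alpha\omega\,\frac{\beta+1}{\beta-1},\quad \delta=\frac{1+\epsilon}{1-\omega^2}.
\]
These choices give $(1+\omega)/(1-\omega)=\gamma$ and $A(\omega)/A(-\omega)=\beta$.
For real $\kappa\geq1$ and $\gamma\geq2$, we have $\alpha\geq7$, $\frac13\leq\omega<1$, and $\beta>1$.
Hence $\epsilon$, $\delta$, and $A(\pm\omega)$ are positive, and the parameters are admissible.
We clear the denominators in~\eqref{Eq:F} with powers of $\kappa$, $\gamma$, $\gamma\pm1$, and $\gamma^8-2$, none of which
vanishes in this range, and call the result $\Fexp(\kappa,\gamma;u,v)\in\QQ[\kappa,\gamma,u,v]$.

\begin{lemma}\label{L:arithmetic}\
  \begin{enumerate}[{\rm(\roman*)}]
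  \item If an additive curve is concentrated, then $h$ is a positive rational number.
  \item If an exponential curve with real $\kappa\geq1$ and $\gamma\geq2$ is concentrated, then $\gamma=2^\kappa$.
  \item Let $k$ be a positive integer, and let $Y$ be the additive curve with $h=k$ or the exponential curve with
        $(\kappa,\gamma)=(k,2^k)$. Then some $g\in U_m^k$ satisfies $Y\cap\calV(g)=\{o\}$ in $Z$, and $g,u$ are local
        coordinates at $o$. In $\calO_{Z,o}/(g)$, the function $v-u$ has order $1$ and $F$ has order $4mk$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We apply Lemma~\ref{L:sections}. In (i), it gives $1/h=b/k$.
  In (ii), Equation~\eqref{Eq:node} reads $\gamma^{2k\alpha}=\beta^{2k}$, which is equivalent to $\gamma^{1/\kappa}=2$.
  In (iii), the conditions of that lemma hold with $b=1$ and $a=4mk-1$.
  As $H^1(Z,\calO(k{-}1))=0$, the section lifts to some $g\in H^0(Z,\calO(k))=U_m^k$.
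  The curve $\calV(g)$ meets one branch of $Y$ at $o$ with multiplicity one, so it is smooth there. It is tangent to the
  other branch, as $a\geq2$. By Lemma~\ref{L:curve}, it is transverse to the lines $u=0$ and $v=u$.
  The order of $F$ on it is $a+b$.
\end{proof}

\subsection{A local form of Abel's theorem}

The space $\langle1\rangle+F\cdot U_m$ defines a map that contracts $Y$ to a point.
Its image is the surface $\langle\xi,F\rangle=\langle\xi,1\rangle^2$ in the affine cone $\widehat Z\subset U_m^*$ over $Z$.
On this surface, the leading form of a function at the origin restricts to a section of some $\calO_Y(k)$. This is the
familiar link between local divisor classes and line bundles on an exceptional curve~\cite{Mumford}.
We need the same conclusion on an arbitrary surface along which $F$ varies.

\begin{proposition}\label{P:local}
  Let $(T,p)$ be a normal surface germ. Let $F\colon T\to U_m$ be a unit times the polynomial~\eqref{Eq:F}, whose
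  parameters are holomorphic on $T$ and admissible of a fixed case, and let $Y$ be the curve of $F(p)$.
  Let $\xi\colon T\to\widehat Z$ be holomorphic, with
  \begin{equation}\label{Eq:cone}
      \xi^{-1}(0)=\{p\}\qquad\text{and}\qquad\langle\xi,F\rangle=\langle\xi,1\rangle^2.
  \end{equation}
  Suppose that $f$ is a nonzero holomorphic function on $T$ with $f(p)=0$, and that $[\xi]\in Z$ tends to $o$ along
  every branch of $\calV(f)$. Then $Y$ is concentrated.
\end{proposition}

\begin{proof}
  Let $\rho\colon\widetilde T\to T$ be a resolution on which the coordinates of $\xi$ generate an invertible ideal
  $\calO(-D)$. Then $\psi:=[\xi]\colon\widetilde T\to Z$ is holomorphic and $\psi^*\calO(1)=\calO(-D)$.
  The support of $D=\sum d_iE_i$ is the connected curve $E:=\rho^{-1}(p)$.
  The right side of the equation in~\eqref{Eq:cone} vanishes on $2D$, so $\psi(E)\subset Y$.
  As $D^2<0$, some $E_i$ maps onto $Y$. We call such components \demph{dominant}.
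  The divisor of $f$ on $\widetilde T$ is $C+\sum k_iE_i$, where all $k_i>0$ and $\psi(C\cap E)=\{o\}$.
  The function $\lambda:=\langle\xi,1\rangle$ has order $d_i$ along each dominant $E_i$. We set
  \[
     k:=\sum k_i\deg(E_i\to Y)>0\qquad\text{and}\qquad
     \varphi:=\prod\Nm_{E_i/Y}\Bigl(\frac{f^{d_i}}{\lambda^{k_i}}\Big|_{E_i}\Bigr)\in\CC(Y)^\times,
  \]
  where $i$ runs over the dominant components. We show that $\varphi$ is the required section.

  Fix $y\in Y$, and let $E_y:=E\cap\psi^{-1}(y)$. We define a map $\chi$ from a neighborhood of $E_y$ to $\CC^2$ and a
  function $\Lambda$ on $\CC^2$.
  If $y$ is a smooth point of $Y$, choose $\ell\in U_m$ that does not vanish at $y$ and a function $\eta$ on $Z$ that
  restricts to a coordinate on $Y$ centered at $y$. Let $\chi:=(\eta\circ\psi,\langle\xi,\ell\rangle)$, and let $\Lambda$
  be the second coordinate.
  If $y$ is singular, view the coordinates of Lemma~\ref{L:curve} as functions on $Z\times T$ near $(y,p)$.
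  Let $\chi:=(\eta_1,\eta_2)\circ(\psi,\rho)$ and $\Lambda:=\eta_2^2-\eta_1^e$.
  In this case $y\in\CC^2$, so $\lambda$ is a local equation of $D$, and by~\eqref{Eq:cone} the value of the polynomial $F$
  at $\psi$ is $\lambda$. In both cases the following hold.
  \begin{itemize}
   \item The function $\chi^*\Lambda$ is a local equation of $D$, and $\chi^{-1}(0)=E_y$.
   \item The germ of $\calV(\Lambda)$ at $0$ is identified with $(Y,y)$ so that $\chi=\psi$ on $E$.
   \item On the dominant components, $\chi^*\Lambda/\lambda=\psi^*\vartheta$ for a generator $\vartheta$ of
         $\calO_Y(1)$ at $y$.
  \end{itemize}

  As $E_y$ is compact, $\chi$ restricts to a proper map from a neighborhood of $E_y$ to a small ball, and we keep only
  the connected components of this neighborhood that meet $E_y$.
  Since $E$ is connected, each of them contains a point of $E_y$ on a dominant component.
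  Its image is thus an irreducible analytic set that contains a branch of $\calV(\Lambda)$ but does not lie in
  $\calV(\Lambda)$, and so it is the whole ball.
  Hence $f$ has a holomorphic norm along $\chi$, whose divisor is $k\,\calV(\Lambda)+\chi_*C$.
  We write this norm as $\Lambda^kh_y$. The holomorphic function $h_y$ vanishes at the origin if and only if $y=o$.

  We compute $h_y$ near a general point of $\calV(\Lambda)$, where the ball has coordinates $(\eta,\Lambda)$.
  At a preimage on $E_i$, there are coordinates $(\eta,\sigma)$ with $\Lambda=\sigma^{d_i}$, and
  $f=\sigma^{k_i}f_0(\eta,\sigma)$ for a unit $f_0$.
  The product of $f$ over the $d_i$ sheets at this preimage is $\pm\Lambda^{k_i}(f_0(\eta,0)^{d_i}+O(\Lambda))$, and
  $f_0(\eta,0)^{d_i}$ is the restriction of $f^{d_i}/(\chi^*\Lambda)^{k_i}$ to $E_i$.
  Multiplying over all preimages gives $h_y|_Y=\pm\varphi\,\vartheta^{-k}$.
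  Thus $\varphi$ is a regular section of $\calO_Y(k)$ at every $y$, and it vanishes only at $o$.
\end{proof}

\begin{example}
  The additive curve with $h=1$ has $\alpha=5$. It is concentrated by the section $(1+t)^{11}(1-t)/(1+5t-t^2)^2$, whose
  derivative at $t=0$ is $11-1-10=0$.
  The exponential curve with $(\kappa,\gamma)=(1,2)$ has $\alpha=7$, $\omega=\frac13$, and $\beta=128$.
  It is concentrated by $(1+t)^{15}(1-t)/B^2$, for which Equation~\eqref{Eq:node} reads $2^{14}=128^2$.\hfill$\diamond$
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The reduction from Hilbert's tenth problem}\label{S:reduction}

We use one curve from Section~\ref{S:curves} for each arithmetic condition that we wish to impose.
Additive curves make the unknowns rational, exponential curves make them integers, and a last additive curve imposes
the equation. Covers like that of Example~\ref{Ex:quartic} force a valuation with a finite Khovanskii basis to approach
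the node $o$ on every one of these curves.

\subsection{The space of functions}

\begin{algorithm}[Reduction]\label{Alg:reduction}\

  {\bf Input:} A polynomial $P\in\ZZ[z_1,\dotsc,z_r]$ with $r\geq1$.

  {\bf Output:} A space $V_P$ spanned by rational functions over $\QQ$ in $d=8r+2$ variables.

  {\bf Do:}
  \begin{enumerate}[(\roman*)]
  \item Let $J:=3r+1$. Take variables $z=(z_1,\dotsc,z_{2r})$ and $u_j,v_j$ for $j=1,\dotsc,J$.
  \item For $i=1,\dotsc,r$, let $F_{2r+i}:=\Fexp(z_i+1,\,z_{r+i}+2;\,u_{2r+i},v_{2r+i})$.
  \item Let $F_J:=\Fadd(h_P;u_J,v_J)$, where $h_P:=2z_1\dotsb z_r(1-P^2)-1$.
  \item Choose an integer $N\geq2$ that is at least the degree in $z$ of these polynomials.
        For $i=1,\dotsc,2r$, let $F_i:=z_i^{N-2}\Fadd(z_i;u_i,v_i)$.
  \item Let $\Pi$ be the space of polynomials in $z$ of degree at most $N$. Let $U^{(j)}$ be the space $U_{m_j}$ in the
        variables $u_j,v_j$, where $m_j=4$ if $2r<j\leq3r$ and $m_j=3$ otherwise. Set
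        $V':=\Pi+\sum_jF_j\,U^{(j)}$.
  \item Take variables $x_j,y_j$, substitute
        \[
            u_j=\frac{x_j^4}{1-x_j^2}\qquad\text{and}\qquad v_j-u_j=\frac{y_j^5}{1-y_j^2},
        \]
        and return $V_P:=V'+\sum_j\langle F_jx_j,\,F_jy_j\rangle$.
  \end{enumerate}
\end{algorithm}

Multiplying $V_P$ by a common denominator gives a space of polynomials with rational coefficients.

\begin{theorem}\label{T:main}
  The space $V_P$ is Khovanskii-finite if and only if $P$ has a zero in positive integers.
  Consequently, no algorithm decides whether the complex span of finitely many given polynomials over $\QQ$ has a
  finite Khovanskii basis with respect to some valuation.
\end{theorem}

We record the equations used in the proof.
The ratios of $V'$ generate $K':=\CC(z,u,v)$, and those of $V_P$ generate $K:=\CC(z,x,y)$, which has degree $20^J$ over
$K'$. Write $X':=\Proj R(V')$ and $X_P:=\Proj R(V_P)$.
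A point of the affine cone over $X'$ is a tuple $(c,\xi_1,\dotsc,\xi_J)$.
Here $c\in\Pi^*$ lies on the cone over the Veronese embedding of $\PP^{2r}$, and $\xi_j\in(U^{(j)})^*$ lies on the cone
$\widehat Z_j$ over $Z$. The coordinate $\langle\xi_j,\ell\rangle$ is the element $F_j\ell s$ of $R(V')$.
Let $F_j(c)\in U^{(j)}$ be obtained by applying $c$ to the coefficients of $F_j$, and let
$\lambda_j:=\langle\xi_j,1\rangle$. Then
\begin{equation}\label{Eq:quadric}
    \langle\xi_j,F_j(c)\rangle=\lambda_j^2.
\end{equation}
The further coordinates $\hat x_j:=F_jx_js$ and $\hat y_j:=F_jy_js$ on $X_P$ satisfy
\begin{equation}\label{Eq:covers}
  \hat x_j^4=\langle\xi_j,u_j\rangle\,\lambda_j(\lambda_j^2-\hat x_j^2)\qquad\text{and}\qquad
  \hat y_j^5=\langle\xi_j,v_j-u_j\rangle\,\lambda_j^2(\lambda_j^2-\hat y_j^2).
\end{equation}
In particular, $R(V_P)$ is finite over $R(V')$.

\subsection{From a finite Khovanskii basis to a solution}

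\begin{proposition}\label{P:necessary}
  Let $X=\Proj R(V)$ be a variety with a finite surjective map to $X'$, and let $\nu$ be a valuation on $\CC(X)$ for which
  $S(V,\nu)$ is finitely generated. If $\nu(u_j)\succ0$ and $\nu(v_j)\succ0$ for all $j$, then
  $(z_1(\nu),\dotsc,z_r(\nu))$ is a zero of $P$ in positive integers.
\end{proposition}

\begin{proof}
  We may assume that $S(V,\nu)$ is generated in degree one. Let $p\in X$ be the center of $\nu$.
  The least value on $\Pi$ is attained by some $b\in\{1,z_1^N,\dotsc,z_{2r}^N\}$.
  The polynomial $F_j$ has coefficients in $\Pi$ and vanishes at $u_j=v_j=0$, so every element of $F_jU^{(j)}$ has larger
  value than $b$. Thus $p$ lies over the chart $b\neq0$ of $X'$. We normalize the coordinates there by
  $\langle c,b\rangle=1$. Then $c$ and the $\xi_j$ are regular at $p$, and $\xi_j(p)=0$.

  We claim that if, near $p$, the polynomial $F_j(c)=F_j/b$ is a unit times~\eqref{Eq:F} with regular admissible
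  parameters, then its curve at $p$ is concentrated.
  For fixed $c$, each of the Equations~\eqref{Eq:quadric} cuts a surface from the corresponding irreducible
  three-dimensional cone. Hence $\Sigma:=\calV(\xi_j)$ has dimension at most $2r+2(J-1)=d-2$ over this chart.
  Apply Lemma~\ref{L:sources}(ii) with $\Phi=\{F_j/b,u_j,v_j\}$, and normalize the resulting surface $T$.
  By Lemma~\ref{L:limit}, along each branch of $\calV(f)$ the function $\lambda_j=F_j/b$ is nonzero and
  $[\xi_j]=(u_j,v_j)$ tends to $o$. Proposition~\ref{P:local} now proves the claim.

  Suppose that some $z_i$ has negative value, and choose $i$ so that $\nu(z_i)$ is least. Then $b=z_i^N$, the function
  $1/z_i$ is regular and vanishes at $p$, and $F_i/b$ is the polynomial~\eqref{Eq:F} in case (a) with $\alpha=6-1/z_i$.
  By the claim, the additive curve with $h=\infty$ is concentrated, which contradicts Lemma~\ref{L:arithmetic}(i).
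  Therefore $z^0:=z(\nu)$ lies in $\CC^{2r}$, and we take $b=1$.

  For $i\leq2r$, either $z^0_i\in\{0,\frac16\}$, or the claim applies to $F_i$ and $z^0_i$ is a positive rational number.
  In both cases $z_i^0\in\QQ_{\geq0}$. The same argument for $F_J$ gives $h_P(z^0)\geq0$.
  For $i\leq r$, we now have $z^0_i+1\geq1$ and $z^0_{r+i}+2\geq2$, so the claim applies to $F_{2r+i}$.
  By Lemma~\ref{L:arithmetic}(ii),
  \[
      2^{z_i^0+1}=z^0_{r+i}+2.
  \]
  A rational power of $2$ is rational only when the exponent is an integer. Thus $z^0_1,\dotsc,z^0_r$ are nonnegative
  integers. The inequality $h_P(z^0)\geq0$ then forces them to be positive, with $P(z^0_1,\dotsc,z_r^0)=0$.
\end{proof}

\subsection{From a solution to a finite Khovanskii basis}

Suppose that $(z_1^0,\dotsc,z_r^0)$ is a zero of $P$ in positive integers, and set $z^0_{r+i}:=2^{z^0_i+1}-2$.
All coordinates of $z^0$ are positive integers, as is $h_P(z^0)$.
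Let $F_j^0\in U^{(j)}$ be obtained from $F_j$ by setting $z=z^0$.
Lemma~\ref{L:arithmetic}(iii) applies to the curve $Y_j$ of $F_j^0$ and gives $g_j\in(U^{(j)})^{k_j}$. We set
\[
   \zeta_i:=(z_i-z_i^0)^N,\qquad G_j:=F_j^{k_j}g_j,\qquad H_j:=F_jF_j^0,
\]
and $R_0:=\CC[s,\,\zeta_is,\,G_js^{k_j},\,H_js]\subset R(V')$, where $1\leq i\leq 2r$ and $1\leq j\leq J$.

\begin{proposition}\label{P:sufficient}
  The algebra $R(V')$ is finite over $R_0$, which is a polynomial ring.
  Let $\nu_0$ be the valuation of Lemma~\ref{L:criterion}, with the variables in the order $\zeta,G,H$.
  It has only one extension $\nu$ to $K'$. We have $\nu(u_j)=\nu(v_j-u_j)\succ0$, and
  $\nu(u_1),\dotsc,\nu(u_J)$ are part of a basis of the value group of $K'$.
\end{proposition}

\begin{proof}
  The curves $Y_j$ and $\calV(g_j)$ meet only at $o$, where the section $1\in U^{(j)}$ does not vanish. Hence, for
  $\xi\in\widehat Z_j$,
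  \begin{equation}\label{Eq:noZero}
     \langle\xi,1\rangle=\langle\xi,F_j^0\rangle=g_j(\xi)=0\qquad\text{implies that}\qquad\xi=0.
  \end{equation}
  At a common zero of the generators of $R_0$ on the cone over $X'$, the vanishing of $s$ and the $\zeta_is$ gives $c=0$.
  Then $\lambda_j=0$ by~\eqref{Eq:quadric}, and $\xi_j=0$ by~\eqref{Eq:noZero}.
  There are $1+2r+2J=d+1$ generators, so they are a homogeneous system of parameters. This proves the first statement.

  Let $\nu$ be any extension of $\nu_0$ to $K'$. For all $i$ and $j$,
  \[
      \nu(z_i-z_i^0)\gg\nu(G_j)\gg\nu(H_j)\succ0,
  \]
  where $\gg$ means larger than every multiple. We fix $j$ and drop it from the notation.
  The elements of $V'$ are integral over $\CC[\zeta,G_1,\dotsc,H_J]$, so their values are nonnegative.
  The residues of the elements of $FU$ form a point of $\widehat Z$, which by~\eqref{Eq:quadric} satisfies the
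  equations in~\eqref{Eq:noZero}. Thus the least value $\mu$ on $FU$ satisfies $0\prec\mu\preceq\nu(H)$.

  A section $\ell\in U^e$ vanishes at the center of $\nu$ on $Z$ exactly when $\nu(F^e\ell)\succ e\mu$.
  This holds for $g$, as $\nu(G)\gg\mu$. It also holds for $F^0$. Indeed, $\nu(F^2)\succeq2\mu\succ\mu$, and $F^2-H$ is a
  combination of elements of $FU$ whose coefficients are polynomials in $z$ that vanish at $z^0$, so $\nu(H)\succ\mu$.
  The center is therefore $o$, and so $\nu(u),\nu(v)\succ0$ and $\nu(F)=\mu$.

  It follows that $\nu(F-F^0)\succeq\min_i\nu(z_i-z_i^0)\succ\nu(F)$, and so $\nu(F^0)=\nu(F)=\frac12\nu(H)$.
  Hence $\nu(g)=\nu(G)-\frac k2\nu(H)\gg\nu(H)$.
  Modulo $g$, the functions $F^0$ and $v-u$ are units of $\calO_{Z,o}$ times $u^{4mk}$ and $u$, respectively. Therefore
  \[
      \nu(v-u)=\nu(u)=\frac{\nu(H)}{8mk}.
  \]

  The $d$ functions $z_i-z_i^0$, $g_j$, and $u_j$ are local coordinates at the point $(z,u,v)=(z^0,0,0)$ of $\CC^d$.
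  We have shown that their values are determined by $\nu_0$, and these values are positive and linearly independent
  over $\QQ$. Each nonzero element of the local ring at this point is a finite sum of distinct monomials in the
  coordinates with unit coefficients. (Take the minimal monomials in its power series.)
  Its value is then the least value of these monomials.
  Thus $\nu$ is determined, and the values of the coordinates are a basis of its value group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
  Suppose that $S(V_P,\nu)$ is finitely generated. Fix $j$, and let $W$ be spanned by all the generators of $V_P$ other
  than $F_jx_j$. By~\eqref{Eq:covers}, $W$ has no base points on $X_P$, the forms $\lambda_j$ and $\lambda_j\pm\hat x_j$ have
  the same zero set $D$, and $\hat x_j$ vanishes on $D$. The projection to $X_W$ is therefore injective on $D$.
  The function $x_j$ generates $K$ over $\CC(X_W)$, with minimal polynomial $x^4-u_j(1-x^2)$, so $1\pm x_j$ have norm
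  $1$. By Lemma~\ref{L:norm}, both $1+x_j(\nu)$ and $1-x_j(\nu)$ have absolute value one, which gives $x_j(\nu)=0$.
  The same argument with $y^5-(v_j-u_j)(1-y^2)$ gives $y_j(\nu)=0$.
  Thus $\nu(u_j),\nu(v_j)\succ0$, and Proposition~\ref{P:necessary} provides a zero of $P$.

  Conversely, suppose that $P$ has a zero in positive integers, and let $\nu$ be any extension to $K$ of the valuation in
  Proposition~\ref{P:sufficient}.
  The equation $x_j^4=u_j(1-x_j^2)$ gives $\nu(x_j)\succ0$, and then $\nu(x_j)=\frac14\nu(u_j)$. Similarly,
  $\nu(y_j)=\frac15\nu(u_j)$. The ramification index of $\nu$ over $K'$ is thus at least $20^J=[K:K']$.
  The ramification indices of all extensions sum to at most $[K:K']$~\cite[Chapter VI, \S11]{ZS}, so $\nu$ is the only
  extension. By Lemma~\ref{L:criterion}, $S(V_P,\nu)$ is finitely generated.

  The last statement follows, as the solvability of $P=0$ in positive integers is undecidable~\cite{Mat}.
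\end{proof}

\begin{example}
  The proof also applies with a single additive curve and no variables $z$. For $\alpha\in\CC^\times$, let
  $F=u^2(v-1)^2-\alpha^2(1-u)(v-u)^2$, where $u=x^4/(1-x^2)$ and $v-u=y^5/(1-y^2)$. The spaces
  \[
      V_\alpha:=\langle1\rangle+F\cdot\bigl(U_3+\langle x,y\rangle\bigr)
  \]
  define a family of rational surfaces. If $V_\alpha$ is Khovanskii-finite, then $\alpha$ is a rational number between $-6$
  and $6$. On the other hand, $V_\alpha$ is Khovanskii-finite for $\alpha=6-1/k$ and every positive integer $k$.
  Thus $V_5$ has a finite Khovanskii basis, while $V_6$ and $V_{\sqrt2}$ have none for any valuation.\hfill$\diamond$
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Other embeddings and normal varieties}\label{S:varieties}

The obstructions for curves in~\cite{KMM,IW} disappear when the polarization is replaced by a multiple of a smooth
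point, and those for rational curves also disappear on the normalization.
We show that neither a free choice of polarization nor normality makes the problem decidable.

\subsection{Changing the polarization}

\begin{lemma}\label{L:Picard}
  The ring $R(V_P)$ is Cohen-Macaulay, and every ample line bundle on $X_P$ has a positive power that is a power of
  $\calO(1)$.
\end{lemma}

\begin{proof}
  The tuples $(c,\xi,\hat x,\hat y)$ range over the product $M$ of a Veronese cone, the cones $\widehat Z_j$, and $\CC^{2J}$.
  This is a normal toric variety, and so it is Cohen-Macaulay. Its dimension is $d+1+3J$.
  Let $\widehat X\subset M$ be the subscheme defined by the $3J$ Equations~\eqref{Eq:quadric} and~\eqref{Eq:covers}.
  Where $s=\langle c,1\rangle$ and all $\lambda_j$ are nonzero, $\widehat X$ is an open subset of $\CC^{d+1}$ with
  coordinates $(s,z,x,y)$. The complement of this subset has dimension at most $d$.
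  To see this, note that for fixed $c$ each $\xi_j$ moves in a surface, and that $\hat x,\hat y$ are determined up to
  finitely many choices. Thus the points with $c$ in a proper closed subset form a set of dimension at most $d$.
  For general $c$, the curve of $F_j(c)$ is irreducible and meets $\CC^2$, so $\lambda_j=0$ confines $\xi_j$ to finitely
  many lines.
  Therefore $\widehat X$ is a complete intersection in $M$. It is Cohen-Macaulay, irreducible, and generically reduced,
  and so it is the cone over $X_P$. In particular, $H^1(X_P,\calO)=0$, and the Picard group of $X_P$ injects into
  $H^2(X_P,\ZZ)$.

  It remains to show that $H^2(X_P,\QQ)$ is spanned by the hyperplane class.
  The Veronese cone is a finite quotient of an affine space. Each $\widehat Z_j$ is a threefold with an isolated
  singularity, whose link is connected and has first Betti number zero.
  Hence the shifted constant sheaf $\QQ[\dim]$ is perverse on each factor, and so on $M$.
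  This property passes to the zero set of a function that vanishes on no component, as restriction to that set has
  perverse amplitude $[-1,0]$~\cite[4.1.10]{BBD} and the support condition holds by dimension.
  Thus $\QQ[d{+}1]$ is perverse on $\widehat X$, and the cohomology of $\widehat X$ with support at the vertex vanishes in
  degrees at most $d$. Since $d\geq3$, we obtain $H^2(\widehat X\smallsetminus\{0\},\QQ)=0$.
  The Gysin sequence of the $\CC^\times$-bundle $\widehat X\smallsetminus\{0\}\to X_P$ completes the proof.
\end{proof}

\begin{theorem}\label{T:embeddings}
  The variety $X_P$ has a toric degeneration for some polarization if and only if $P$ has a zero in positive integers.
  Hence it is undecidable whether a rational Cohen-Macaulay projective variety defined over $\QQ$ has a toric
  degeneration.
\end{theorem}

\begin{proof}
  Let $V$ define any projective embedding of $X_P$. High powers of $V$ and of $V_P$ are complete linear systems.
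  By Lemma~\ref{L:Picard}, some power of $V$ equals a power of $V_P$ up to multiplication by a function.
  So $V$ is Khovanskii-finite if and only if $V_P$ is, and Theorem~\ref{T:main} applies.
\end{proof}

\subsection{Normal varieties}

To obtain normal varieties, we replace the singular rational covers by curves of higher genus.
Baker and Poonen~\cite{BP} show that on a smooth projective curve of genus at least four in characteristic zero, there
are only finitely many pairs of distinct points whose difference is torsion in the Jacobian.
We may therefore fix a curve $\calC$ of genus four and a point $q_0\in\calC$, both defined over a number field $\Bbbk$, such
that $q-q_0$ is torsion only for $q=q_0$.
By the Riemann-Roch theorem, there are $\phi_8,\phi_9\in\Bbbk(\calC)$ of degrees $8$ and $9$ whose only zero is $q_0$.

\begin{theorem}\label{T:normal}
  It is undecidable whether the homogeneous coordinate ring of a projectively normal variety defined over $\Bbbk$ has a
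  finite Khovanskii basis with respect to some valuation.
\end{theorem}

\begin{proof}
  Let $\widetilde K$ be the function field of $\CC^{2r}\times\calC^{2J}$, and write $x_j,y_j$ for the projections to $\calC$.
  The substitution $u_j=\phi_8(x_j)$ and $v_j-u_j=\phi_9(y_j)$ makes $\widetilde K$ an extension of $K'$ of degree $72^J$.
  Let $\widetilde R$ be the integral closure of $R(V')$ in $\widetilde K(s)$.
  Choose $k$ so that its $k$th Veronese subring is generated in degree one, and let $Vs^k$ be the part of $\widetilde R$ of
  degree $k$. Then $R(V)$ is normal and may be computed from $P$, and $X:=\Proj R(V)$ is finite over $X'$.
  We show that $V$ is Khovanskii-finite if and only if $P$ has a zero in positive integers.

  Given a zero, any extension to $\widetilde K$ of the valuation in Proposition~\ref{P:sufficient} is centered at $q_0$ on
  each copy of $\calC$. Local parameters there have values $\frac18\nu(u_j)$ and $\frac19\nu(u_j)$, so the ramification
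  index is at least $72^J$. The extension is therefore unique, and Lemma~\ref{L:criterion} applies to $\widetilde R$.

  Conversely, suppose that $S(V,\nu)$ is finitely generated, and enlarge $k$ so that it is generated in degree one.
  Let $O\subset V^d$ be the open set where $X\cap L$ is transverse and lies in the domain of $x_j$. The map
  \[
     O\longrightarrow\Jac(\calC),\qquad L\longmapsto\sum_{x\in X\cap L}[x_j(x)-q_0]
  \]
  is constant, as $O$ is rational. For general $L\in((V')^k)^d$, the section is a union of general fibers of $X\to X'$.
  The points $x_j(x)$ then form a sum of fibers of $\phi_8$, each linearly equivalent to $8q_0$. So the constant is zero.
  Let $q$ be the center of $\nu$ on this copy of $\calC$, and let $\Phi$ generate the ideal of $q$ in an affine
  neighborhood. For $L$ as in Lemma~\ref{L:sources}(i), each $x_j(x)$ tends to $q$ by Lemma~\ref{L:limit}.
  Thus $\deg X\cdot[q-q_0]=0$, and so $q=q_0$. The same holds for $y_j$.
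  Hence $\nu(u_j),\nu(v_j)\succ0$, and Proposition~\ref{P:necessary} applies.
\end{proof}

\begin{remark}
  Singularities are essential to Proposition~\ref{P:local}, and we make no claim about the decision problem for smooth
  varieties. Our results also do not concern flat families with a toric special fiber that are not
  $\CC^\times$-equivariant, which the toric two-step homotopy of~\cite{BSW} accepts as well.\hfill$\diamond$
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consequences for computation}\label{S:practical}

We discuss two ways in which one might hope to limit the search for a Khovanskii basis.

\subsection{Families of bounded size}
Bounding the number of variables, the degrees, and the dimension of $V$ does not help.

\begin{corollary}\label{C:family}
  Let $E\subset\NN$ be recursively enumerable. There are polynomials $f_0,\dotsc,f_n$ in $74$ variables, with coefficients
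  in $\QQ[a]$, whose span at $a\in\NN$ is Khovanskii-finite if and only if $a\in E$.
\end{corollary}

\begin{proof}
  By Matiyasevich's nine unknowns theorem~\cite{Jones}, there is a $P\in\ZZ[a,z_1,\dotsc,z_9]$ such that $P(a,\cdot)$ has a
  zero in positive integers exactly when $a\in E$. Run Algorithm~\ref{Alg:reduction} with $r=9$, treating $a$ as an
  indeterminate, and clear denominators.
\end{proof}

\subsection{Degree bounds}
For a fixed valuation, subduction terminates when a finite Khovanskii basis exists~\cite{RS,KM}.
One may also search over all valuations, one degree at a time. There is no rule for when to abandon this search.

\begin{corollary}
  There is no computable function $\Delta$ such that every Khovanskii-finite space $V$ spanned by polynomials over $\QQ$
  has, for some valuation, a Khovanskii basis in degrees at most $\Delta(V)$.
\end{corollary}

\begin{proof}
  Such a bound would also bound the number of generators of $S(V,\nu)$. It would therefore give a computable $k$ for which
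  $V$ is Khovanskii-finite if and only if some $S(V^k,\nu)$ is generated in degree one.
  By~\cite[Theorems 1 and 2]{KM}, the latter holds if and only if, in some linear coordinates and for some weight, the
  ideal $I$ of $\Proj R(V^k)$ has a toric initial ideal.
  The degrees in the reduced Gr\"obner bases of $I$ have a computable bound that does not depend on the coordinates or
  the order~\cite{Dube}. After scaling the coordinates, only finitely many weights and toric ideals need be tried.
  For each pair, the existence of suitable coordinates is a first-order statement about $\CC$, and so it is decidable.
  This contradicts Theorem~\ref{T:main}.
\end{proof}

\end{document}
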